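# Neutral fractions and the effective population size of pushed stochastic fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien, Schertzer, Talyigás and Tourniaire proved that the neutral fractions of a population with finitely many classes converge to a Wright–Fisher diffusion, and conjectured an extension to stochastic expansion fronts. We determine the joint limit of the fractions and of the position of the front throughout the pushed regime. For fully pushed fronts we prove the conjectured limit and the conjectured effective population size. At the critical point the effective size is of order $N/\log N$. For semi-pushed fronts the limit is an explicit $\Lambda$-Wright–Fisher process. Contrary to the conjecture, its dual is never a Beta coalescent.

## 1 Introduction and main result

### 1.1 Effective population size for expanding populations

In the Wright–Fisher model with $N$ individuals, the frequencies of $K$ neutral alleles move on a scale of $N$ generations. On that scale they approach the diffusion on the simplex $\mathbb S_K$ with generator
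$$\frac12\sum_{k,l}(\delta_{kl}\theta^k-\theta^k\theta^l)\,\partial_k\partial_l ,$$
whose moment dual is Kingman's coalescent. A more complicated population has effective size $N_e$ if its allele frequencies follow this diffusion in time units of $N_e$. When one individual can found a macroscopic family, the diffusion gives way to a $\Lambda$-Wright–Fisher process [3]. There, at rate $y^{-2}\Lambda(dy)$, a fraction $y$ of the population is replaced by copies of a randomly chosen individual. The dual is the $\Lambda$-coalescent.

Forien, Schertzer, Talyigás and Tourniaire [13] compute $N_e$ forward in time by splitting the population into neutral fractions, an idea going back to Hallatschek and Nelson [17]. Their Theorem 1 gives a Wright–Fisher limit with $N_e=N/\Sigma^2$, where $\Sigma^2$ is expressed through reproductive values. It requires finitely many classes and an isolated stable equilibrium. Genealogies near such an equilibrium are studied in [1, 16] for populations without structure.

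An expansion front has a continuum of classes and a line of equilibria, and $\Sigma^2$ can be infinite. Following the predictions of Birzu, Hallatschek and Korolev [4, 5], Section 2.4 of [13] proposes two extensions of the theorem:

- for *fully pushed* fronts, where $\Sigma^2<\infty$, the same Wright–Fisher limit;
- for *semi-pushed* fronts, the forward dual of a Beta coalescent.

The closest rigorous work is by Etheridge, Forien, Hughes and Penington [9]. For fully pushed fronts with Wright–Fisher noise, they show that the position converges to a Brownian motion with drift, using the method of Katzenberger [19] and Funaki [15]. They do not treat fractions, and they leave the position open in the critical and semi-pushed cases. Etheridge and Penington [10] obtain Kingman's coalescent in a discrete bistable model. The papers [14, 23, 26] treat branching Brownian motions without interaction that mimic pushed fronts. Deterministic fractions are studied in [21].

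Here we prove the first extension, disprove the second, and find the correct limit in all pushed regimes.

### 1.2 Neutral fractions and assumptions

We consider the system of [13, Section 2.4], written in the frame moving at the speed $c$ of the front. After rescaling space, the diffusivity is one:
$$\partial_tu^k=\partial_{xx}u^k+c\,\partial_xu^k+r(v)u^k+\sqrt{\frac{g(v)u^k}{N}}\,\dot W^k,\qquad v=\sum_{k=1}^Ku^k. \tag{1}$$
The $\dot W^k$ are independent space-time white noises. Put $f(v)=vr(v)$.

**Assumption 1 (Regularity and positivity).** For some $\bar v\ge1$, the function $r$ is $C^3$ and $g$ is Lipschitz and nonnegative on $[0,\bar v]$. Moreover $r(1)=0$, $r'(1)<0$, $g(0)>0$ and $r(\bar v)\le 0=g(\bar v)$. For each $N$, $(u^k)$ is a continuous weak solution of (1) with $u^k\ge0$ and $v\le\bar v$.

Solutions are obtained by the usual approximation argument (cf. [25]). We do not need uniqueness.

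**Assumption 2 (Pushed front).** We have $c>0$ and $c^2>4r(0)$. Let $a<b$ be the roots of $\lambda^2-c\lambda+r(0)$. There is a solution of $m''+cm'+f(m)=0$ with $m'<0$, $m(-\infty)=1$ and $m(x)\sim e^{-bx}$ as $x\to+\infty$.

The profile $m$ is the $\tilde h$ of [13]. We write $m_\xi=m(\cdot-\xi)$, and likewise for other functions.

**Assumption 3 (Stability).** The initial data $u_0^k$ do not depend on $N$ and vanish for large $x$. Let $(\phi^k)$ solve (1) without noise from these data. Then $\phi_t=\sum_k\phi^k_t$ converges uniformly and exponentially fast to some $m_{\xi^\circ}$.

Assumption 3 holds for front-like data when $f$ is bistable [12] or monostable [22].

The front is *fully pushed* if $b>2a$, *critical* if $b=2a$, and *semi-pushed* if $b<2a$. When $r(0)>0$, the critical speed is $\frac{3}{2\sqrt2}\cdot2\sqrt{r(0)}$, as in [4].

### 1.3 Main results

Let $\|\cdot\|$ be the norm of $\mathcal H=L^2(e^{cx}dx)$. Fix $\nu$ with $c/2<\nu<\min(b,c)$, and with $\nu>2a$ if $b>2a$. Let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dx)$, where $\omega(x)=\min(e^{cx},e^{\nu x})$. Define
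$$h=\frac{m\,e^{cx}}{\|m\|^2},\qquad \hat h=-\frac{m'e^{cx}}{\|m'\|^2}.$$
We show in Section 3.1 that $\phi^k_t\to\theta^{\circ,k}m_{\xi^\circ}$ in $\mathcal H$ for some $\theta^\circ\in\mathbb S_K$.

When $b\le2a$, set
$$\alpha=\frac ba,\qquad \rho=\frac{\|m'\|^2}{ab\,\|m\|^2},\qquad \varsigma=\frac{ab}{\|m'\|^2},\qquad \pi(s)=1-(1+s)^{-\rho}.$$
Let $\Phi$ be the reflected Fisher–KPP wave, that is, the bounded increasing solution of
$$\Phi''-c\Phi'+r(0)\Phi=\tfrac12g(0)\Phi^2,\qquad \Phi(x)\sim e^{ax}\ \text{ as }x\to-\infty .$$
Put $\kappa=\frac12g(0)\varsigma^\alpha\int\Phi^2e^{-bx}dx$ if $b<2a$, and $\kappa=g(0)\varsigma^2/(2a)$ if $b=2a$. Finally, let
$$T_N=N\ \ (b>2a),\qquad T_N=N/\log N\ \ (b=2a),\qquad T_N=N^{\alpha-1}\ \ (b<2a).$$

**Theorem 1.** Under Assumptions 1–3 there are processes $(\xi^N,\theta^N)$ in $\mathbb R\times\mathbb R^K$ such that, for $0<\varepsilon<T$,
$$\sup_{\varepsilon T_N\le t\le TT_N}\ \sum_k\big\|u^k_t-\theta^{N,k}_tm_{\xi^N_t}\big\|_\omega\longrightarrow0\quad\text{in probability}. \tag{2}$$
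Moreover $(\xi^N_{tT_N},\theta^N_{tT_N})_{t>0}$ converges in law to the following process $(\xi,\theta)$, started from $(\xi^\circ,\theta^\circ)$.

1. If $b>2a$, then $\theta$ is the Wright–Fisher diffusion run at speed
$$\Sigma^2=\int h^2\,m\,g(m)\,dx .$$
The process $\xi$ is an independent Brownian motion with constant drift and variance parameter $\int\hat h^2mg(m)\,dx$.

2. If $b=2a$, then $\theta$ is the Wright–Fisher diffusion run at speed $\Sigma^2=g(0)/(a\|m\|^4)$. The process $\xi$ is an independent Brownian motion with variance parameter $2\kappa/a^2$ and drift $-\kappa/a$.

3. If $b<2a$, then $(\xi,\theta)$ has generator
$$\mathcal AF=\frac{\kappa}{\Gamma(-\alpha)}\int_0^\infty\Big[\sum_k\theta^kF\Big(\xi+\frac{\log(1+s)}a,\ \theta+\pi(s)(e_k-\theta)\Big)-F-\frac sa\,\partial_\xi F\Big]\frac{ds}{s^{1+\alpha}}. \tag{3}$$

In cases 1 and 2 the convergence holds in $C([\varepsilon,T])$. In case 3 it holds for finite-dimensional distributions, and in the Skorokhod topology for the process sampled on a grid of mesh $\exp\sqrt{\log N}$.

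Thus $N_e=N/\Sigma^2$ for fully pushed fronts, as conjectured, and $N_e=N/(\Sigma^2\log N)$ at the critical point.

**Corollary 2.** For a semi-pushed front, $\theta$ is the $\Lambda$-Wright–Fisher process with
$$\Lambda(dy)=\frac{\kappa}{\rho\,\Gamma(-\alpha)}\,\frac{y^2(1-y)^{\alpha/\rho-1}}{\big(1-(1-y)^{1/\rho}\big)^{1+\alpha}}\,dy .$$
One always has $\rho>1$, and $\Lambda$ is not a multiple of any Beta distribution.

*Proof.* The formula follows from (3) by the substitution $y=\pi(s)$. Integration by parts gives
$$\|m'\|^2=\int\big((me^{cx/2})'\big)^2dx+\frac{c^2}4\|m\|^2,$$
so $\rho>c^2/(4ab)>1$. The behaviour of the density at $0$ and $1$ leaves $\mathrm{Beta}(2-\alpha,\alpha/\rho)$ as the only candidate. This would make $(1-(1-y)^{1/\rho})/y$ constant, which forces $\rho=1$. ∎

**Remark 1 (Scope).** We assume that the density is bounded, which covers the noises $g=1-v$ and $g=r\ge0$ with $\bar v=1$. Pulled fronts are not treated. Our statements are forward in time: the coalescents appear as duals of the limits, and we do not construct genealogies for (1). The statement about $\xi$ in case 1 is due to [9] when $g=1-v$ and the initial data are close to the front. Our proof does not use it.

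### 1.4 Ancestral interpretation

This subsection is heuristic and is not used in the proofs.

A family that appears far in the tip, with reproductive value $s$ relative to the whole front, does so at a rate proportional to $s^{-1-\alpha}ds$. If it went on to occupy the fraction $s/(1+s)$, as in [6, 24], one would obtain the $\mathrm{Beta}(2-\alpha,\alpha)$ coalescent. This is the case $\rho=1$.

In fact the family reaches the bulk gradually, and the front advances while absorbing it. The position responds through the weight $\hat h$, and the composition through the different weight $h$. An advance $d\xi$ therefore replaces a fraction $a\rho\,d\xi$ of the population. The total advance is $a^{-1}\log(1+s)$, which gives $\pi(s)$.

One can also write $\rho=\int r(m)\,hm\,dx\,/\,r(0)$. This is the mean growth rate along an ancestral lineage, divided by the growth rate in the tip. The effect comes from the nonlinearity, so there is no conflict with the theorems of [14, 26].

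### 1.5 Outline

Section 2 gives an example and Section 3 proves Theorem 1. The appendices contain a convergence criterion and an estimate on the noise.

## 2 Example

Take $f(v)=v(1-v)(2v-1+c)$ with $0<c<2$, and $g(v)=1-v$. Then $m=1/(1+e^x)$, $b=1$ and $a=c-1$. For $c>1$ this is a rescaling of the model with Allee effect in [4]. Writing $\mathrm B$ for the Beta function, the substitution $x\mapsto m(x)$ gives
$$\|m\|^2=\mathrm B(2-c,c),\qquad \|m'\|^2=\tfrac16c(c+1)\|m\|^2 .$$

- For $c<3/2$, $N_e=N\,\mathrm B(2-c,c)^2/\mathrm B(3-2c,2c+1)$.
- For $c=3/2$, $N_e=\pi^2N/(8\log N)$.
- For $c>3/2$, the time scale is $N^{(2-c)/(c-1)}$ and $\rho=\frac{c(c+1)}{6(c-1)}$. This exponent decreases from $5/4$ to $1$ across the semi-pushed range.

## 3 Proof of Theorem 1

### 3.1 Notation

Write $r_0=r(0)$, $g_0=g(0)$ and $\mu=\nu/2$. We use $\langle\cdot,\cdot\rangle$ for the Lebesgue pairing and $\langle\cdot,\cdot\rangle_c$ for the inner product of $\mathcal H$. Since $\nu>c/2$,
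$$e^{cx-2\mu x^+}\le\omega(x)\le e^{cx}. \tag{4}$$
The positive constants $C,\gamma,\delta$ do not depend on $N$ and may change between lines. "W.h.p." means with probability tending to one. The symbols $o_P$ and $O_P$ are uniform in the time variable.

**The linear equation.** Let $\mathcal D=\partial_{xx}+c\partial_x+r_0$, with formal adjoint $\mathcal D^*=\partial_{xx}-c\partial_x+r_0$, and let $P_t=e^{t\mathcal D}$. With $\mathsf g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, for every real $\lambda$,
$$P_t(x,x')=e^{\lambda(x'-x)}e^{(\lambda-a)(\lambda-b)t}\,\mathsf g_t\big(x-x'+(c-2\lambda)t\big). \tag{5}$$
The Green function is
$$G(x,x')=\int_0^\infty P_t(x,x')\,dt=\frac{\min(e^{a(x'-x)},e^{b(x'-x)})}{b-a}. \tag{6}$$
By (5), $P_t$ is exponentially stable on $\mathcal H$ and bounded on $L^2(\omega)$ for bounded $t$. If $b>2a$, it is also exponentially stable on $L^2(\omega)$. To see this, split a function at $0$ and use $\lambda=c/2$ and $\lambda=\mu$.

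**The front.** Integrating $(e^{ax}(m'+bm))'=e^{ax}(r_0-r(m))m$ and using the equation for $m$, we get
$$m^{(i)}(x)=(-b)^ie^{-bx}(1+O(e^{-bx}))\quad\text{as }x\to+\infty,\qquad i\le3. \tag{7}$$
These derivatives are bounded on $\mathbb R$. The operators
$$\mathcal L_\xi=\partial_{xx}+c\partial_x+f'(m_\xi),\qquad \bar{\mathcal L}_\xi=\partial_{xx}+c\partial_x+r(m_\xi)$$
are self-adjoint on $\mathcal H$. Conjugation by $e^{cx/2}$ turns them into Schrödinger operators whose potentials have negative limits at $\pm\infty$. They annihilate the positive functions $-m_\xi'$ and $m_\xi$ respectively, which are therefore simple isolated ground states. Hence both operators are at most $-\gamma$ on the orthogonal complement of their kernel.

By Assumption 3, $\phi_t(x)$ is small for large $x$, uniformly in $t$. Comparison then gives $\phi_t\le C_\lambda e^{-\lambda x}$ for $a^+<\lambda<b$. Consequently $\phi^k$ solves $\partial_t\phi^k=\bar{\mathcal L}_{\xi^\circ}\phi^k$ up to a forcing term that decays exponentially in $\mathcal H$. The spectral gap gives $\phi_t^k\to\theta^{\circ,k}m_{\xi^\circ}$.

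**Coordinates.** Let $M^k(dt,dx)=\sqrt{g(v)u^k/N}\,W^k(dt,dx)$. These martingale measures are mutually orthogonal. Following the device of [7], we subtract a stochastic convolution:
$$\zeta^k_t=\int_0^tP_{t-s}M^k(ds),\qquad w^k=u^k-\zeta^k,\qquad \partial_tw^k=\mathcal Dw^k+(r(v)-r_0)u^k. \tag{8}$$
For $M,\zeta,w$, and later for $J,I,Z,\mathcal M$, omitting the index $k$ means summing over it.

Let $t_0=\lceil\log\log N\rceil$. For $t\ge t_0$, define $\xi_t=\xi^N_t$ and $\theta_t=\theta^N_t$ by the conditions
$$p:=w-m_\xi\perp m'_\xi,\qquad z^k:=w^k-\theta^kw\perp m_\xi\qquad\text{in }\mathcal H,$$
starting near $\xi^\circ$. The implicit function theorem defines them as long as $e^{-c\xi/2}\|p\|$ is small, and we freeze them afterwards. Note that $\sum_k\theta^k=1$. Put
$$\bar\zeta^k=\zeta^k-\theta^k\zeta,\qquad y=v-m_\xi=p+\zeta,\qquad \bar y^k=u^k-\theta^kv=z^k+\bar\zeta^k,$$
$$Q=\|p\|^2+\sum_k\big(\|z^k\|^2+\|\zeta^k\|_\omega^2\big)+e^{-N},\qquad d_t=\sup_{x\ge-N^2}e^{\mu x^+}|y_t(x)| .$$

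**The stopping time.** Fix $T$ and $R>|\xi^\circ|+1$, then a large $C_1$, then a small $\epsilon$. Constants may depend on $T$, $R$ and $C_1$. Let $\tau$ be the minimum of $TT_N$ and the first time at which one of the following fails:
$$v_t\le C_1e^{-\mu x^+},\qquad \langle v_t,e^{bx}\rangle\le N\log N; \tag{9}$$
$$|\xi_t|\le R,\qquad Q_t\le\epsilon,\qquad d_t\le\epsilon\qquad(\text{required for }t\ge t_0). \tag{10}$$
In all stochastic integrals below, the noise is switched off after $\tau$.

For fixed $N$, the quantities $\langle v_t,e^{\lambda x}\rangle$, $\lambda>0$, have moments of all orders, because $r$ and $g$ are bounded. This justifies exponential test functions. By the argument of Appendix B, it also gives continuity in time of the norms above.

By (9), the forcing in (8) is bounded in $\mathcal H$. Thus $w^k$ is a strong solution and $\|w^k_t\|\le C$ for $t\le\tau$. Also
$$u^k-\theta^km_\xi=\theta^kp+z^k+\zeta^k. \tag{11}$$
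Restricting (11) to $[0,1]$ shows that $\theta$ is bounded on $[t_0,\tau]$ and lies within $C\sqrt Q$ of $\mathbb S_K$.

### 3.2 Structure of the proof

We first control the tip of the front and the convolutions $\zeta^k$ (Section 3.3). After the initial phase (Section 3.4), an energy estimate shows that $\tau$ can come early only through $|\xi|=R$ (Section 3.5). The equations for $\dot\xi$ and $\dot\theta$ are linear in $\zeta$, up to terms of order $Q$.

In the fully pushed case these quadratic terms have the same size as the genetic drift, and we show that they average to zero in the equation for $\theta$ (Section 3.6). In the other two cases they are negligible. The system then reduces to an ordinary differential equation driven by the flux arriving from the tip (Section 3.7).

### 3.3 The tip of the front

**Lemma 3.**

1. $\mathbb E[v_t(x);\,t\le\tau]\le Ce^{-bx^+}$.
2. $\sup_{t\le\tau}\langle v_t,e^{bx}\rangle=O_P(T_N)$, and $\Theta:=(NT_N^2)^{-1}\int_0^\tau\langle v_t,e^{2bx}\rangle\,dt=O_P(1)$.
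3. Let $a^+<\lambda<b$ and $X^k_t=\langle u_t^k,e^{\lambda x}\rangle\mathbf 1_{t\le\tau}$. Then $\mathbb E[X^k_sX^l_t]\le C$ for all $s,t$ and $k\ne l$.

*Proof.* (1) Call the left side $n_t(x)$. The mild equation stopped at $\tau$, together with $|r(v)-r_0|\le Ce^{-\mu x^+}$, gives
$$n_t\le P_tv_0+C\int_0^tP_{t-s}\big(e^{-\mu x^+}n_s\big)\,ds .$$
Here $P_tv_0\le Ce^{-bx}$. Suppose that $n_s\le Ce^{-\lambda x^+}$ for all $s$. By (6), the same bound then holds with any exponent $\lambda'\in(a^+,b]$ smaller than $\lambda+\mu$. We may start with $\lambda=\mu$, since $2\mu>c/2>a^+$. Finitely many steps reach $b$.

(2) The nonnegative process $\langle v_t,e^{bx}\rangle$ has drift $\langle(r(v)-r_0)v,e^{bx}\rangle$. By (1), the absolute value of this drift has bounded mean before $\tau$. Doob's inequality shows that the process and its martingale part are $O_P(T_N)$. Its bracket $N^{-1}\int_0^\tau\langle g(v)v,e^{2bx}\rangle dt$ is therefore $O_P(T_N^2)$. By (9), $g(v)\ge g_0/2$ to the right of a fixed point. The region to the left of that point contributes $O(T_N^{-1}N^{-1})$ to $\Theta$.

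(3) By (9), $X^k$ has drift at most $-\gamma X^k+C$ before $\tau$. Hence $\mathbb EX_t^k\le C$, and $\mathbb E[X_t^l\mid\mathcal F_s]\le X_s^l+C$ for $s\le t$. By orthogonality, $X^kX^l$ has drift at most $-2\gamma X^kX^l+C(X^k+X^l)$. So $\mathbb E[X_s^kX_s^l]\le C$, and the claim follows. ∎

When $b\le2a$, put $\ell=a^{-1}\log N$. Since $T_N\le e^{(b-a)\ell}$, Lemma 3 gives, for $s\ge0$,
$$\frac1N\,\mathbb E\Big[\int_{x\le\ell+s}e^{2ax}v_t\,dx;\ t\le\tau\Big]\le\frac{Ce^{as}}{T_N},\qquad \frac1N\int_0^\tau\!\!\int_{x>\ell+s}e^{2ax}v_t\,dx\,dt\le e^{-2(b-a)s}\,\Theta. \tag{12}$$
In particular $\Gamma_N:=N^{-1}\int_0^\tau\langle v_t,e^{2ax}\rangle dt=O_P(1)$.

Fix $\mu'\in(\mu,b/2)$. Let $\varrho(x)=e^{-\mu'x}$ for $x\ge0$ and $\varrho(x)=1+|x|/N^3$ for $x\le0$. Then $\|\varrho\|_\omega\le C$, and $P_t\varrho\le C\varrho$ for $t\le2$.

**Lemma 4.** Let $\eta^k_j(t)=\int_j^tP_{t-s}M^k(ds)$. W.h.p., $|\eta^k_j(t)|\le N^{-\delta}\varrho$ for all $k$, all integers $0\le j\le TN$ and all $t\in[j,j+2]$. The same holds with $P_t$ replaced by $e^{-(1+r_0)t}P_t$.

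The proof is in Appendix B. Let $\psi$ be any solution of the noiseless equation for $v$, with values in $[0,\bar v]$. Applying Grönwall's inequality to $v-\psi-\sum_k\eta^k_j$ gives, on the event of Lemma 4,
$$|v_t-\psi_t|\le CP_{t-j}|v_j-\psi_j|+CN^{-\delta}\varrho,\qquad j\le t\le(j+2)\wedge\tau. \tag{13}$$

**Lemma 5.** We have $\sup_{t\le\tau}\|\zeta^k_t\|_\omega=o_P(1)$. The integral $\int_0^\tau\|\zeta_t^k\|_\omega^2\,dt$ is $O_P(1)$ if $b>2a$, and $o_P(1)$ if $b\le2a$.

*Proof.* Let $\mathsf k(x')=\int_0^\infty\|P_t(\cdot,x')\|_\omega^2\,dt$. Itô's isometry gives
$$\mathbb E\int_0^\tau\|\zeta_t^k\|_\omega^2\,dt\le\frac CN\,\mathbb E\int_0^\tau\langle v_t,\mathsf k\rangle\,dt, \tag{14}$$
and the same holds for any smaller stopping time.

If $b>2a$, then (5) with $\lambda=\mu$ gives $\mathsf k\le Ce^{\nu x}$, and (14) is bounded by Lemma 3(1). The supremum is $O_P(N^{-\delta})$ by Lemma 4 and the exponential stability of $P_t$.

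If $b\le2a$, then $\omega e^{-2ax}\le e^{-\gamma|x|}$. Taking $\lambda=a$ in (5), with $B$ a standard Brownian motion,
$$e^{-2ax'}\mathsf k(x')\le C\int_0^\infty t^{-1/2}\,\mathbb E\,e^{-\gamma|x'-(b-a)t+B_t|}\,dt .$$
Without the factor $t^{-1/2}$ the integral is bounded in $x'$, because a Brownian motion with drift has a bounded Green function. So the times $t>t_1$ contribute at most $Ct_1^{-1/2}$. The times $t\le t_1$ contribute a bounded amount, which vanishes as $x'\to+\infty$. Thus $e^{-2ax}\mathsf k(x)$ is bounded and tends to $0$ at $+\infty$.

Since $\Gamma_N=O_P(1)$ and $T_N=o(N)$, it follows that $N^{-1}\int_0^\tau\langle v_t,\mathsf k\rangle dt=o_P(1)$. By (14) and stopping, the integral in the lemma is $o_P(1)$. Finally, Lemma 4 gives $\|\zeta_t^k\|_\omega\le C\|\zeta^k_s\|_\omega+CN^{-\delta}$ for $(t-1)^+\le s\le t$. Averaging over $s$, or taking $s=0$ when $t\le1$, bounds the supremum. ∎

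### 3.4 Initial condition

**Lemma 6.** W.h.p. $\tau>t_0+2$. On $[t_0,t_0+2]$, the quantities
$$|\xi_t-\xi^\circ|,\qquad |\theta_t-\theta^\circ|,\qquad Q_t,\qquad \sup_{x\ge-N^3}e^{\mu x^+}|y_t(x)|$$
are $o_P(1)$.

*Proof.* Iterating (13) and Lemma 4, we find that w.h.p., for $t\le\tau$,
$$|v_t-\phi_t|\le C^{t+1}N^{-\delta}\varrho,\qquad \|\zeta_t^k\|_\omega\le C^{t+1}N^{-\delta}.$$
By (8),
$$(\partial_t-\mathcal D)(w^k-\phi^k)=(r(v)-r_0)(w^k-\phi^k+\zeta^k)+(r(v)-r(\phi))\phi^k .$$
Using (4), (9) and Grönwall's inequality, we get $\|w_t^k-\phi_t^k\|\le C^{t+1}N^{-\delta}$. For $t\le t_0+2$, the factor $C^{t+1}$ is at most a power of $\log N$. The claims now follow from the convergence and the tail bound of $\phi^k$ in Section 3.1, together with Lemma 3(2), if $C_1$ is large enough. ∎

### 3.5 Stability

Let $e=f(v)-f(m_\xi)-f'(m_\xi)y$ and $\bar e^k=(r(v)-r(m_\xi))\bar y^k$. On $[t_0,\tau]$, equation (8) gives
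$$\begin{aligned}\partial_tp&=\mathcal L_\xi p+(f'(m_\xi)-r_0)\zeta+\dot\xi\,m'_\xi+e,\\ \partial_tz^k&=\bar{\mathcal L}_\xi z^k+(r(m_\xi)-r_0)\bar\zeta^k-\dot\theta^kw+\bar e^k.\end{aligned} \tag{15}$$
We have $\mathcal D^*h=(r_0-r(m))h$ and $\mathcal D^*\hat h=(r_0-f'(m))\hat h$. Differentiating the orthogonality conditions therefore yields
$$\begin{aligned}\dot\xi&=-\langle\zeta,\mathcal D^*\hat h_\xi\rangle+\langle e,\hat h_\xi\rangle+\dot\xi\,\frac{\langle p,m''_\xi\rangle_c}{\|m'_\xi\|^2},\\ \dot\theta^k&=-\langle\bar\zeta^k,\mathcal D^*h_\xi\rangle+\langle\bar e^k,h_\xi\rangle-\dot\theta^k\langle p,h_\xi\rangle-\dot\xi\,\frac{\langle z^k,m'_\xi\rangle_c}{\|m_\xi\|^2}.\end{aligned} \tag{16}$$
By (7), $h_\xi,\hat h_\xi\le C\omega$, and $\mathcal D^*h_\xi$, $\mathcal D^*\hat h_\xi$ define bounded forms on $L^2(\omega)$. Hence, for small $\epsilon$,
$$\dot\xi=-\langle\zeta,\mathcal D^*\hat h_\xi\rangle+O(Q),\qquad \dot\theta^k=-\langle\bar\zeta^k,\mathcal D^*h_\xi\rangle+O(Q),\qquad |\dot\xi|+|\dot\theta|\le C\sqrt Q. \tag{17}$$
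Using (4) on $x\ge-N^2$, and the boundedness of $y$ and $\bar y^k$ on $x<-N^2$, we also have
$$\|e\|+\|\bar e^k\|\le C(d_t+e^{-N})\sqrt Q. \tag{18}$$

**Proposition 7.** W.h.p., either $\tau=TT_N$ or $|\xi_\tau|=R$. On $[t_0,\tau]$, $Q_t+d_t=o_P(1)$. The integral $\int_{t_0}^\tau Q_t\,dt$ is $O_P(1)$ if $b>2a$, and $o_P(1)$ if $b\le2a$.

*Proof.* Let $\mathcal E=\|p\|^2+\sum_k\|z^k\|^2$. Take inner products of (15) with $p$ and $z^k$. The term in $\dot\xi$ vanishes, and $\dot\theta^k\langle w,z^k\rangle_c=\dot\theta^k\langle p,z^k\rangle_c=O(Q^{3/2})$. The terms linear in $\zeta$ and $\bar\zeta^k$ have $\mathcal H$-norm at most $C\sum_k\|\zeta^k\|_\omega$, by (4) and (7). The spectral gaps and (18) give, for small $\epsilon$,
$$\dot{\mathcal E}\le-\gamma\mathcal E+C\sum_k\|\zeta^k\|_\omega^2+Ce^{-N}.$$
Lemmas 5 and 6 now give the statements about $Q$.

To bound $d_t$ for $t\ge t_0+2$, apply (13) with $j=\lfloor t\rfloor-1$ and $\psi=m_{\xi_j}$. For $s\in[1,2]$, the Cauchy–Schwarz inequality gives $P_s|y|\le C\|y\|_\omega\,\omega^{-1/2}$. Also $|\xi_t-\xi_j|=o_P(1)$ by (17). So for every fixed $x_1$,
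$$\sup_{x\ge-x_1}e^{\mu x^+}|y_t(x)|=o_P(1).$$

It remains to look behind the front. Fix a small $\epsilon'>0$, so that $f(1-\epsilon')>0$. Choose $x_1$ with $1-m_\xi\le\epsilon'/2$ for $x\le-x_1$ and $|\xi|\le R$. Let
$$\zeta^\dagger_t=\int_0^te^{-(1+r_0)(t-s)}P_{t-s}M(ds).$$
Summing Lemma 4 over unit time intervals gives $|\zeta^\dagger|\le CN^{-\delta}$ on $[-N^3,0]$. The function $U=1-v+\zeta^\dagger-\epsilon'$ then satisfies, w.h.p.,
$$(\partial_t-\partial_{xx}-c\partial_x)U=-f(v)-\zeta^\dagger\le-f(1-\epsilon')+C|U|+CN^{-\delta}\le C|U|$$
on $[t_0,\tau]\times[-N^3,-x_1]$. Moreover $U\le0$ at $t=t_0$ and at $x=-x_1$, and $U\le2$ at $x=-N^3$. The maximum principle gives $U\le2e^{Ct-(x+N^3)}$.

Since $\tau\le TN$, we get $1-v\le\epsilon'+o_P(1)$ on $[-N^2,-x_1]$. If $\bar v>1$, the bound on $v-1$ is symmetric. As $\epsilon'$ is arbitrary, $d_t=o_P(1)$.

Together with Lemma 3(2), this shows that w.h.p. every constraint in (9) and (10) other than $|\xi|\le R$ holds strictly up to $\tau$, provided $C_1$ is large. The first statement follows by continuity. ∎

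By (11), the estimate (2) will follow once we know that $\xi$ is stochastically bounded. This will come from the identification of the limit.

### 3.6 Fully pushed fronts

Let $b>2a$. Since $\nu>2a$, the functions $h_\xi$, $\hat h_\xi$ and their first two derivatives define bounded forms on $L^2(\omega)$. Set
$$\hat\xi=\xi+\langle\zeta,\hat h_\xi\rangle,\qquad \hat\theta^k=\theta^k+\langle\bar\zeta^k,h_\xi\rangle .$$
These differ from $\xi$ and $\theta^k$ by $o_P(1)$. Write $Y=(p,\zeta)$ and $\bar Y^k=(z^k,\bar\zeta^k)$, which are elements of $\mathcal H\times L^2(\omega)$.

In Itô's formula the linear terms of (16) cancel. For instance,
$$d\hat\theta^k=(M^k-\theta^kM)(dt,h_\xi)+\Big[\langle\bar e^k,h_\xi\rangle-\dot\theta^k\langle y,h_\xi\rangle-\dot\xi\Big(\frac{\langle z^k,m_\xi'\rangle_c}{\|m_\xi\|^2}+\langle\bar\zeta^k,h'_\xi\rangle\Big)\Big]dt .$$
Insert (17), and expand $e$ and $\bar e^k$ to second order. Since $d_t=o_P(1)$, we obtain
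$$\begin{aligned}d\hat\xi&=M(dt,\hat h_\xi)+\big[\mathcal B_\xi(Y,Y)+o_P(1)Q\big]dt,\\ d\hat\theta^k&=(M^k-\theta^kM)(dt,h_\xi)+\big[\bar{\mathcal B}_\xi(Y,\bar Y^k)+o_P(1)Q\big]dt.\end{aligned} \tag{19}$$
Here $\mathcal B_\xi$ and $\bar{\mathcal B}_\xi$ are bounded bilinear forms, locally Lipschitz in $\xi$ and covariant under translations. Each term in the second drift has one factor linear in $Y$ and one linear in $\bar Y^k$.

**Lemma 8.** There is a constant $\beta$, independent of $R$ and $T$, such that on $[t_0,\tau]$,
$$\int_{t_0}^t\mathcal B_\xi(Y,Y)\,ds=\frac{\beta t}N+o_P(1),\qquad \int_{t_0}^t\bar{\mathcal B}_\xi(Y,\bar Y^k)\,ds=o_P(1).$$

*Proof.* For fixed $\xi$, let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $(m'_\xi)^\perp$. The system
$$\partial_t\zeta=\mathcal D\zeta,\qquad \partial_tp=\mathcal L_\xi p+\Pi\big[(f'(m_\xi)-r_0)\zeta\big]$$
is exponentially stable on $\Pi\mathcal H\times L^2(\omega)$. Let $\mathcal K_\xi(t,x)$ be its solution from $(p,\zeta)=(0,\delta_x)$. Define $\bar{\mathcal K}_\xi$ in the same way from $\bar{\mathcal L}_\xi$, $r(m_\xi)$ and $m_\xi^\perp$. By (5),
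$$\|\mathcal K_\xi(t,x)\|^2+\|\bar{\mathcal K}_\xi(t,x)\|^2\le Ct^{-1/2}e^{-\gamma t}e^{\nu x}. \tag{20}$$

Fix $L$. For $t\ge t_0+L$, let $\xi_*$ and $\theta_*$ be the values of $\xi$ and $\theta^k$ at time $(t-L)\wedge\tau$. Put
$$Y^L_t=\int_{t-L}^t\!\int\mathcal K_{\xi_*}(t-s,x)\,M(ds,dx),\qquad \bar Y^L_t=\int_{t-L}^t\!\int\bar{\mathcal K}_{\xi_*}(t-s,x)\,(M^k-\theta_*M)(ds,dx).$$
On $[t-L,t]$, $\xi$ and $\theta$ move by $o_P(1)$. Project (15) onto $(m'_{\xi_*})^\perp$ and $m_{\xi_*}^\perp$. The projections of $m'_\xi$ and $w$ are $o_P(1)$. So (17), (18) and Duhamel's formula give, for $t\le\tau$,
$$\|Y_t-Y^L_t\|+\|\bar Y^k_t-\bar Y^L_t\|\le Ce^{-\gamma L}Q_{t-L}^{1/2}+o_P(1)\Big(Q_t^{1/2}+\int_{t-L}^tQ_s^{1/2}ds\Big).$$
Now restrict the noise in $Y^L$ and $\bar Y^L$ to $|x|\le L$. By (20) and Lemma 3(1), this changes them by at most $C\int_{|x|>L}e^{\nu x-bx^+}dx$ in the mean square norm of $L^2([t_0+L,\tau])$.

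Recall that $\int Q=O_P(1)$. We may therefore replace $Y,\bar Y^k,\xi$ in the lemma by the truncated $Y^L,\bar Y^L$ and by $\xi_*$. The error vanishes in probability when $N\to\infty$ and then $L\to\infty$.

After truncation, the Burkholder–Davis–Gundy inequality bounds the fourth moments of $Y^L_t$ and $\bar Y_t^L$ by $C_LN^{-2}$. By Itô's formula,
$$\bar{\mathcal B}_{\xi_*}(Y^L_t,\bar Y^L_t)=U_t+\frac1N\int_{t-L}^t\mathbf 1_{s\le\tau}\int_{-L}^L\bar{\mathcal B}_{\xi_*}\big(\mathcal K_{\xi_*},\bar{\mathcal K}_{\xi_*}\big)(t-s,x)\ g(v_s)(u^k_s-\theta_*v_s)\,dx\,ds, \tag{21}$$
where $\mathbb E[U_t\mid\mathcal F_{t-L}]=0$ and $\mathbb EU_t^2\le C_LN^{-2}$. For each $s$, the partial sums of $U_{s+nL}$ form a martingale. Doob's inequality and integration over $s$ give $\sup_t|\int^tU|=O_P(N^{-1/2})$.

The last term of (21) is $o_P(1/N)$, because $u^k_s-\theta_*v_s$ tends to $0$ in $L^2([-L,L])$. This proves the second statement.

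For $\mathcal B_{\xi_*}(Y^L,Y^L)$ the same formula holds with $g(v_s)v_s$ as the last factor, and this tends to $g(m_{\xi_*})m_{\xi_*}$. Letting $L\to\infty$ and using translation covariance gives the first statement, with
$$\beta=\int_0^\infty\!\!\int\mathcal B_0\big(\mathcal K_0(t,x),\mathcal K_0(t,x)\big)\,m\,g(m)\,dx\,dt .$$
This integral converges by (20). ∎

*Proof of Theorem 1, case 1.* By (19) and Lemma 8, up to time $\tau$ and within $o_P(1)$, the process $(\xi,\theta)$ equals $(\xi^\circ+\beta t/N,\theta^\circ)$ plus the martingale part of (19). The bracket densities of this martingale, multiplied by $N$, are
$$\langle g(v)v,\hat h_\xi^2\rangle,\qquad \langle g(v)\bar y^k,h_\xi\hat h_\xi\rangle,\qquad \big\langle g(v)(\delta_{kl}u^k-\theta^ku^l-\theta^lu^k+\theta^k\theta^lv),h_\xi^2\big\rangle .$$
By Lemma 3(1), the region $|x|>L$ contributes at most $Ce^{-\gamma L}$ to each in mean, since $2a<b$. On $|x|\le L$ we use (11). The three densities are thus asymptotic, in mean over time, to
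$$\int\hat h^2mg(m),\qquad 0,\qquad \Sigma^2(\delta_{kl}\theta^k-\theta^k\theta^l).$$
As $R$ is arbitrary, Itô's formula and Theorem 12 in Appendix A give the convergence. It also follows that $\xi$ is stochastically bounded, which gives (2). ∎

### 3.7 Critical and semi-pushed fronts

From now on $b\le2a$. Thus $a>0$ and $T_N=o(N)$.

#### 3.7.1 Reduction to a flux

Choose a smooth $\varphi\ge0$, supported in $[-1,1]$, with $\langle\varphi,e^{-ax}\rangle=\varsigma(b-a)$. Put $h_*(x)=\int G(x',x)\varphi(x')dx'$. By (6),
$$\mathcal D^*h_*=-\varphi,\qquad h_*=\varsigma e^{ax}\ \text{ on }[1,\infty),\qquad 0\le h_*\le C\min(e^{ax},e^{bx}).$$
Define the flux, the reproductive value in transit, and its martingale part:
$$J^k=\langle\zeta^k,\varphi\rangle,\qquad Z^k=\langle\zeta^k,h_*\rangle,\qquad d\mathcal M^k=M^k(dt,h_*).$$
Then $dZ^k=-J^kdt+d\mathcal M^k$, $|J^k|\le C\sqrt Q$ and $[\mathcal M^k]_\tau\le C\Gamma_N$.

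By (7),
$$\hat h_\xi=a^{-1}e^{-a\xi}h_*+\hat n_\xi,\qquad h_\xi=\rho e^{-a\xi}h_*+n_\xi .$$
The remainders and their $\xi$-derivatives are $O(\min(e^{bx},e^{(a-b)x}))$. They lie in $L^2(dx)$ and define bounded forms on $L^2(\omega)$. This time we set
$$\hat\xi=\xi+\langle\zeta,\hat n_\xi\rangle,\qquad \hat\theta^k=\theta^k+\langle\bar\zeta^k,n_\xi\rangle,\qquad S=e^{a\hat\xi},\qquad V^k=S^\rho\hat\theta^k .$$
By (17), the drifts of $\hat\xi$ and $\hat\theta^k$ are $J/(aS)+O(Q)$ and $\rho(J^k-\hat\theta^kJ)/S+O(Q)$. Their brackets grow at rate $O(1/N)$. Hence
$$dS=J\,dt+dE^0,\qquad dV^k=\rho S^{\rho-1}J^k\,dt+dE^k. \tag{22}$$
The $E^i$ are *negligible*: they are continuous semimartingales whose bracket and total variation of the drift on $[t_0,\tau]$ are $o_P(1)$. Integrals of bounded predictable processes against them are negligible too.

#### 3.7.2 Estimates on blocks

Let $L=\exp\sqrt{\log N}$. It exceeds every power of $\log N$ and is $N^{o(1)}$. Put $t_j=t_0+jL$, $t_{-1}=0$ and $B_j=[t_j,t_{j+1}]$. Call $B_j$ *complete* if $t_{j+1}\le\tau$. Define
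$$I^k_t=\int_{t_j}^tJ^k_s\,ds\quad(t\in B_j),\qquad \mathcal J^k_j=\int_{B_j}|J^k_s|\mathbf 1_{s\le\tau}\,ds,\qquad \Delta^k_j=\mathcal M^k_{t_{j+1}}-\mathcal M^k_{t_j}.$$
Write $\operatorname{osc}_j$ for the oscillation over $B_j\cap[0,\tau]$. The Doob and Cauchy–Schwarz inequalities give
$$\sum_j(\operatorname{osc}_j\mathcal M^k)^2=O_P(1),\qquad \sum_j(\operatorname{osc}_jE^i)^2=o_P(1),\qquad \sum_j(\mathcal J_j^k)^2=o_P(L). \tag{23}$$

The next lemma says that the flux is essentially nonnegative, that little is in transit at the grid points, and that two fractions do not produce a large flux in the same block.

**Lemma 9.**

1. W.h.p., $J_t^k\ge-N^{-\delta}$ for all $t\le\tau$.
2. $\sum_{j\ge0:\,t_j\le\tau}(Z^k_{t_j})^2=o_P(1)$.
3. Let $k\ne l$. W.h.p., $\sum_j(\mathcal J_j^k\mathcal J_j^l)^2\le N^{-\delta}$. If the $c_j$ are uniformly bounded and $\mathcal F_{t_{j-1}}$-measurable, then the partial sums of $c_j\int_{B_j}I^k_tJ^l_t\,dt$ over complete blocks are $o_P(1)$.

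*Proof.* (1) Let $s=\lfloor t-\epsilon'\log N\rfloor^+$, with $\epsilon'$ small. By Lemma 4,
$$|\zeta^k_t-P_{t-s}\zeta^k_s|\le C^{t-s+1}N^{-\delta}\varrho\le N^{-\delta/2}\varrho .$$
If $s=0$, we are done. Otherwise use $\zeta_s^k\ge-w_s^k$, $\varphi\ge0$ and $\|P_{t-s}w^k_s\|\le Ce^{-\gamma(t-s)}$.

(2) The variables $Z^k_t$ and $J^k_t$ are integrals against $M^k(ds,dx)$ of $P^*_{t-s}h_*(x)$ and $P^*_{t-s}\varphi(x)$. By (5), both kernels are at most
$$C\min\big(e^{ax},\,e^{cx/2-\gamma(t-s)}\big). \tag{24}$$
The square of (24) has time integral at most $C(1+x^+)e^{2ax}$. Its sum over the grid points $t=t_j\ge s$ is at most $C(1+x^+/L)e^{2ax}$.

Split the noise at $x_N=\ell+\log\log N$. By Lemma 3(1), as in (12), the noise to the left of $x_N$ contributes at most $(\log N)^C/T_N$ to each $\mathbb E(Z^k_{t_j})^2$. There are $O(T_N/L)$ grid points, so the total tends to zero. For the noise to the right of $x_N$, the sum of the brackets is at most
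$$C\,\Theta\,\sup_{x\ge x_N}(1+x/L)e^{-2(b-a)(x-\ell)}=o_P(1).$$

(3) Let $\Gamma^k_j=N^{-1}\int_{t_{j-1}}^{t_{j+1}}\langle u_t^k,e^{2ax}\rangle\mathbf 1_{t\le\tau}dt$. Take $X^k$ as in Lemma 3(3), and let $A_j^k=\int_{t_{j-1}}^{t_{j+1}}X^k_tdt$. Then $\mathbb E\sum_jA_j^kA_j^l\le CT_NL$. So w.h.p. $\min(A_j^k,A_j^l)\le T_N^{2/3}$ for every $j$.

Splitting at $x=\ell+\epsilon'\log N$ and using (12),
$$\Gamma_j^k\le N^{1-\lambda/a+(2a-\lambda)\epsilon'}A_j^k+N^{-2(b-a)\epsilon'}\Theta .$$
We have $T_N^{2/3}\le N^{2(\alpha-1)/3}$. Choose $\lambda$ close to $b$ and $\epsilon'$ small. Then, for some $\delta_1>0$, w.h.p.
$$\max_j\min(\Gamma_j^k,\Gamma_j^l)\le N^{-\delta_1},\qquad \Gamma_N\le\log N,\qquad \Theta\le\log N. \tag{25}$$
Switch off the noise when the running value of one of these quantities reaches its bound. W.h.p. this changes nothing, and (25) now holds surely.

For $t\in B_j$, let $\tilde J^k_t$ be the part of $J_t^k$ due to the noise after $t_{j-1}$. By (24) and (25), $\mathbb E|J_t^k-\tilde J_t^k|^2\le Ce^{-\gamma L}N^3$. We may therefore replace $J$ by $\tilde J$.

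Fix $s,t\in B_j$. Then $\tilde J^k_s$ and $\tilde J_t^l$ are terminal values of orthogonal continuous martingales started at $t_{j-1}$, with brackets at most $C\Gamma_j^k$ and $C\Gamma_j^l$. In particular $\mathbb E[\tilde J_s^k\tilde J_t^l\mid\mathcal F_{t_{j-1}}]=0$.

By (25) and the exponential martingale inequality, the probability that both exceed $N^{-\delta_1/4}$ in modulus is at most $4\exp(-N^{\delta_1/2}/C)$. Their moments are bounded by powers of $\log N$. Hence
$$\mathbb E(\tilde J_s^k\tilde J_t^l)^2\le CN^{-\delta_1/2}\,\mathbb E(\Gamma_j^k+\Gamma_j^l)+N^{-10}.$$
Integrating over $s,t$ and summing over $j$,
$$\mathbb E\sum_j\Big(\int_{B_j}|\tilde J^k|\int_{B_j}|\tilde J^l|\Big)^2\le CL^4N^{-\delta_1/2}\log N .$$
This proves the first claim. For the second, the sums over even $j$ and over odd $j$ are martingales, and Doob's inequality applies with the same bound. ∎

By Lemma 9(1) and (22), for $t\in B_j$ with $t\le\tau$,
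$$I_t^k\ge-o_P(1),\qquad \int_{t_j}^t|J^k_s|\,ds\le I_t^k+o_P(1),\qquad I_t=S_t-S_{t_j}+o_P(1). \tag{26}$$
In particular, the $I^k$ are w.h.p. bounded by a constant, and $S$ decreases by at most $o_P(1)$ within a block.

#### 3.7.3 The effect of one block

Let $\Xi=(S,V^1,\dots,V^K)$. For $\Delta\in\mathbb R^K$ with sum $\bar\Delta>-S$, define the smooth map
$$\mathcal G(S,\Delta)=\Big(\bar\Delta,\ \Big(\Delta^k\,\frac{(S+\bar\Delta)^\rho-S^\rho}{\bar\Delta}\Big)_{k\le K}\Big).$$
It is the increment of (22) when the flux has constant composition and total $\Delta$, and the $E^i$ vanish. Jumps of this kind are familiar from Marcus equations [20].

**Lemma 10.** Uniformly over $n$ with $t_n\le\tau$,
$$\Xi_{t_n}=\Xi_{t_0}+\sum_{j<n}\mathcal G(S_{t_j},\Delta_j)+o_P(1).$$

*Proof.* Define
$$\chi_1(S,I)=\frac{S^\rho-(S-I)^\rho}I,\qquad \chi_2(S,I)=\frac{\rho S^{\rho-1}-\chi_1(S,I)}I .$$
Both are smooth for $S>0$ and $S-I>0$, and $(\partial_S+\partial_I)\chi_1=\chi_2$. By (26), $(S,I)$ w.h.p. stays in a compact subset of this domain. On $B_j$, (22) gives
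$$d\big(V^k-I^k\chi_1(S,I)\big)=\chi_2(S,I)\sum_{l\ne k}(I^lJ^k-I^kJ^l)\,dt+dE',$$
where $E'$ is negligible.

For $j\ge1$, replace $\chi_2(S,I)$ by $\chi_2(S_{t_{j-1}},0)$. The error on $B_j$ is at most
$$C\sum_{l\ne k}\mathcal J_j^k\mathcal J_j^l\sum_{i\in\{j-1,j\}}\Big(\operatorname{osc}_iE^0+\sum_{k'}\mathcal J_i^{k'}\Big).$$
By Cauchy–Schwarz, (23) and Lemma 9(3), these errors sum to $O_P(N^{-\delta/2}L^{1/2})$. The terms with frozen coefficient, and the single block $j=0$, contribute $o_P(1)$ by Lemma 9(3).

Let $\mathbf I_j=(\int_{B_j}J^k)_k$ and $\mathbf Z_j=(Z^k_{t_j})_k$, so that $\mathbf I_j=\Delta_j+\mathbf Z_j-\mathbf Z_{j+1}$. By (23) and Lemma 9(2), the sums of $|\Delta_j|^2$, $|\mathbf I_j|^2$ and $(S_{t_{j+1}}-S_{t_j})^2$ over complete blocks are $O_P(1)$.

We have shown that the increments of $V^k$ are $\mathbf I_j^k\,\chi_1(S_{t_{j+1}},\bar{\mathbf I}_j)$, up to errors whose partial sums are $o_P(1)$. Replacing $S_{t_{j+1}}$ by $S_{t_j}+\bar{\mathbf I}_j$ costs $C\sum_j|\mathbf I_j|\operatorname{osc}_jE^0=o_P(1)$. This proves the lemma with $\mathbf I_j$ in place of $\Delta_j$.

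Finally,
$$\mathcal G(S_{t_j},\mathbf I_j)-\mathcal G(S_{t_j},\Delta_j)=D_\Delta\mathcal G(S_{t_j},0)(\mathbf Z_j-\mathbf Z_{j+1})+O\big((|\mathbf Z_j|+|\mathbf Z_{j+1}|)(|\Delta_j|+|\mathbf I_j|)\big).$$
The remainders sum to $o_P(1)$ by Cauchy–Schwarz. So do the linear terms, after a summation by parts. ∎

#### 3.7.4 The law of the increments

We now compute the Laplace transform of $\Delta_j$. The use of a Fisher–KPP wave to describe the contribution of the tip is borrowed from branching Brownian motion (see [2]).

For $q>0$, put
$$\Phi_q(x)=N\Phi\Big(x-\frac1a\log\frac N{q\varsigma}\Big),\qquad \psi_q=q\varsigma e^{ax}-\Phi_q .$$
The function $\Phi+\frac{g_0}2\int G(x',\cdot)\Phi(x')^2dx'$ is annihilated by $\mathcal D^*$. It is $O(e^{ax})$ at $+\infty$ and equivalent to $e^{ax}$ at $-\infty$, so it equals $e^{ax}$. Therefore $\mathcal D^*\psi_q=-g_0\Phi_q^2/(2N)$, and by (6),
$$T_N\psi_q(x)=\frac{e^{bx}}{b-a}\int\min\big(1,e^{-(b-a)(x-x')}\big)\,\mathsf m_N(dx'),\qquad \mathsf m_N(dx)=\frac{g_0T_N}{2N}\Phi_q^2e^{-bx}dx .$$
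The density of $\mathsf m_N$ is at most $C(T_N/N)e^{(2a-b)x}$. For every $x$, $\mathsf m_N([x,\infty))\to\kappa q^\alpha$. Indeed, if $b<2a$, the total mass is $\kappa q^\alpha$ by a change of variables. If $b=2a$, the density is asymptotic to $g_0q^2\varsigma^2/(2\log N)$ up to the point $\ell+O(1)$, and decays exponentially beyond it. Consequently
$$0\le\psi_q\le q\varsigma e^{ax},\qquad T_N\psi_q\le C(1+x^-)e^{bx},\qquad T_N\psi_q\to\frac{\kappa q^\alpha}{b-a}e^{bx}. \tag{27}$$
By (27) and Lemma 3(1),
$$\mathbb E[\langle v_t,\psi_q\rangle;\,t\le\tau]\le C\log N/T_N. \tag{28}$$

We also need a lower bound on $Z^k$. For fixed $x_1\ge1$, use $\zeta^k=u^k-w^k$ on $x>x_1$, together with $\|w^k\|\le C$ and $a<c/2$. On $[t_0,\tau]$ this gives
$$Z^k_t\ge\int_{x>x_1}u^k_th_*\,dx-Ce^{-\gamma x_1}-o_P(1).$$
Letting $x_1\to\infty$ and using (27), we get $qZ_t^k\ge\langle u^k_t,\psi_q\rangle-o_P(1)$. For $t\in B_j$ we have $\mathcal M^k_t-\mathcal M^k_{t_j}=I_t^k+Z_t^k-Z^k_{t_j}$. So (26) and Lemma 9(2) yield
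$$Z_t^k\ge-o_P(1),\qquad q(\mathcal M^k_t-\mathcal M^k_{t_j})\ge\langle u_t^k,\psi_q\rangle-o_P(1). \tag{29}$$
We shorten $\tau$ on an event of vanishing probability so that $\mathcal M_t^k-\mathcal M^k_{t_j}\ge-\epsilon_N$ always holds, for some $\epsilon_N\to0$.

For $q\in(0,\infty)^K$, define
$$\Psi_t(q)=\kappa S_t^\alpha\sum_k\hat\theta^k_tq_k^\alpha .$$

**Lemma 11.** For each $q\in(0,\infty)^K$ there are errors $\mathrm{err}_j\ge0$, with sum $o_P(1)$, such that for $t_j<\tau$,
$$\Big|\mathbb E\big[e^{-q\cdot\Delta_j}-1\,\big|\,\mathcal F_{t_j}\big]-\frac L{T_N}\Psi_{t_j}(q)\Big|\le\mathrm{err}_j+3\,\mathbb P(\tau<t_{j+1}\mid\mathcal F_{t_j}).$$

*Proof.* On $B_j$, let
$$H_t=\sum_k\big[q_k(\mathcal M_t^k-\mathcal M^k_{t_j})-\langle u_t^k,\psi_{q_k}\rangle\big].$$
By (29), we may stop as soon as $H\le-1$. This happens with vanishing probability and $e^{-q\cdot\Delta_j}$ is bounded, so the change is absorbed in the errors.

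By Itô's formula, $e^{-H}$ has drift $e^{-H}D$, where
$$D=\sum_k\Big\langle u^k,\ \frac{g(v)(q_kh_*-\psi_{q_k})^2-g_0\Phi_{q_k}^2}{2N}+(r(v)-r_0)\psi_{q_k}\Big\rangle .$$
Consider the first term, and fix $x_1\ge1$. On $x\le x_1$ it is $O(1/N)=o(1/T_N)$. On $x>x_1$ we have $q_kh_*-\psi_{q_k}=\Phi_{q_k}$ and $|g(v)-g_0|\le Ce^{-\mu x}$. By Lemma 3(1), the mean of this part is at most $Ce^{-\mu x_1}/T_N$.

For the second term, (9), (27) and Lemma 3(1) show that the region $|x|>x_1$ contributes at most $Ce^{-\gamma x_1}/T_N$ in mean. On $|x|\le x_1$ we use (11), (27) and the identity
$$\int(r(m_\xi)-r_0)\,m_\xi\,e^{bx}dx=-\big[e^{bx}(m_\xi'+am_\xi)\big]_{-\infty}^{\infty}=(b-a)e^{b\xi}.$$
Letting $N\to\infty$ and then $x_1\to\infty$, we obtain
$$\mathbb E\int_{t_0}^\tau\big|D_t-\Psi_t(q)/T_N\big|\,dt\to0 .$$

There are of order $T_N/L\gg L$ blocks. By (22), (23) and (28), $e^{-H_t}\Psi_t$ is therefore close to $\Psi_{t_j}$ outside a vanishing proportion of the time, and both are bounded. Hence the quantities
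$$\Big|\int_{t_j}^{t_{j+1}\wedge\tau}e^{-H}D\,dt-\frac L{T_N}\Psi_{t_j}(q)\Big|,\qquad t_j<\tau,$$
have a sum that tends to zero in $L^1$.

It remains to remove the terms $\langle u^k,\psi_{q_k}\rangle$ at the two ends of each block. At grid points this costs $C\log N/L$ in total, by (28). At the end of an incomplete block it costs at most $3$, because $0\le e^{-q\cdot\Delta_j}\le e^{-H}<3$. Taking conditional expectations in Itô's formula proves the lemma. ∎

#### 3.7.5 Proof of Theorem 1, cases 2 and 3

**Localisation.** Fix $R'<R-1$. Let $j_*$ be the first $j$ with $|\hat\xi_{t_j}|\ge R'$ or $t_{j+1}>TT_N$. Suppose that a block $B_j$ with $j<j_*$ is incomplete. By Proposition 7 and (26), outside an event of vanishing probability, this forces $\xi_\tau=+R$.

By (22), (29) and Lemma 9(2),
$$S_t-o_P(1)\le S_t+Z_t=e^{a\xi^\circ}+\mathcal M_t-\mathcal M_{t_0}+o_P(1).$$
So the continuous martingale $\mathcal M-\mathcal M_{t_0}$ must reach $e^{aR}-e^{a\xi^\circ}-1$ before $-e^{a\xi^\circ}-1$. This has probability at most $(1+e^{a\xi^\circ})e^{-aR}$.

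Now let $R=R_N\to\infty$ so slowly that the preceding $o_P(1)$ estimates remain valid, including Lemma 11 for rational $q$. Then w.h.p. all blocks before $j_*$ are complete, and for rational $q$,
$$\sum_{j<j_*}\Big|\mathbb E\big[e^{-q\cdot\Delta_j}-1\,\big|\,\mathcal F_{t_j}\big]-\frac L{T_N}\Psi_{t_j}(q)\Big|=o_P(1). \tag{30}$$
In $\Psi$ we may replace $\hat\theta$ by its projection on $\mathbb S_K$.

**From exponentials to smooth functions.** Let $\mathsf n_j$ be $T_N/L$ times the conditional law of $\Delta_j$ given $\mathcal F_{t_j}$. It is centred. The function
$$\Psi^N_j(q)=\int(e^{-q\cdot\Delta}-1+q\cdot\Delta)\,\mathsf n_j(d\Delta)$$
is the Laplace exponent of a centred compound Poisson law. Likewise $\Psi_{t_j}$ is the exponent of a centred infinitely divisible law. With $S$ and $\hat\theta$ evaluated at $t_j$, the generator of the latter at the origin is
$$\mathsf A_jF=\frac{\kappa S^\alpha}{\Gamma(-\alpha)}\sum_k\hat\theta^k\int_0^\infty\big[F(se_k)-F(0)-s\,\partial_kF(0)\big]\frac{ds}{s^{1+\alpha}}\qquad(\alpha<2),$$
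$$\mathsf A_jF=\kappa S^2\sum_k\hat\theta^k\,\partial_k^2F(0)\qquad(\alpha=2).$$

Convergence of such exponents at all rational $q$ implies weak convergence of the laws. By [18, Theorem VII.2.9], this implies convergence of their Lévy triplets, and hence of their generators, uniformly on bounded subsets of $C_b^3$.

The parameters $(S,\hat\theta)$ range over a compact set. So for each $\epsilon'>0$ there are a finite set $\mathcal Q$ of rational vectors and a constant $C'$ such that, whenever $\|F\|_{C^3}\le1$,
$$\Big|\int(F-F(0))\,d\mathsf n_j-\mathsf A_jF\Big|\le\epsilon'+C'\sum_{q\in\mathcal Q}\big|\Psi_j^N(q)-\Psi_{t_j}(q)\big|. \tag{31}$$
When the sum on the right is small, this follows from the continuity just described. Otherwise, take $\mathcal Q$ to span $\mathbb R^K$ and use
$$\Big|\int(F-F(0))\,d\mathsf n_j\Big|\le C\int(|\Delta|^2\wedge|\Delta|)\,d\mathsf n_j\le C\sum_{q\in\mathcal Q}\Psi_j^N(q).$$

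**The martingale problem.** Let $\tilde\Xi_n=\Xi_{t_0}+\sum_{j<n}\mathcal G(S_{t_j},\Delta_j)$. By Lemma 10, it is within $o_P(1)$ of $\Xi_{t_n}$ for $n\le j_*$. Let $\mathsf F$ be smooth with compact support in $\{S>0\}$. Apply (30) and (31) to
$$F_j(\Delta)=\mathsf F\big(\tilde\Xi_j+\mathcal G(S_{t_j},\Delta)\big).$$
Up to $j_*$, the compensator of $\mathsf F(\tilde\Xi_n)$ is then $\frac L{T_N}\sum_{j<n}\mathsf A_jF_j+o_P(1)$.

The increment $\Delta=sSe_k$ sends $S$ to $(1+s)S$ and adds $S^\rho((1+s)^\rho-1)$ to $V^k$. In the original coordinates, this is
$$(\xi,\theta)\longmapsto\big(\xi+a^{-1}\log(1+s),\ \theta+\pi(s)(e_k-\theta)\big).$$
Note also that $\sum_k\theta^k(e_k-\theta)=0$. For $\alpha<2$, the limiting generator is therefore (3). For $\alpha=2$, differentiating twice at $s=0$ gives
$$\frac\kappa{a^2}\,\partial_\xi^2-\frac\kappa a\,\partial_\xi+\kappa\rho^2\sum_{k,l}(\delta_{kl}\theta^k-\theta^k\theta^l)\,\partial_k\partial_l .$$
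Since $2\kappa\rho^2=g_0/(a\|m\|^4)$, this is the generator in case 2.

As $R'$ is arbitrary, Theorem 12 gives convergence in the Skorokhod topology of the process sampled on the grid. By (22) and (26), the oscillation of $\Xi$ on $B_j$ is at most $C|S_{t_{j+1}}-S_{t_j}|+o_P(1)$. The limit has no fixed jump times, so the finite-dimensional distributions of the unsampled process converge. When $\alpha=2$ the limit is continuous, and the convergence is uniform. In both cases $\xi$ is stochastically bounded, which gives (2). ∎

## Appendix

### A Convergence of martingale problems

The three limiting martingale problems on $\mathbb R\times\mathbb S_K$ are well posed. In cases 1 and 2, existence is classical. In case 3, one drives $\xi$ and a $\Lambda$-Wright–Fisher process by the same Poisson measure. For uniqueness, each generator preserves the finite-dimensional space of functions $e^{i\lambda\xi}\mathsf p(\theta)$, where $\lambda$ is fixed and $\mathsf p$ is a polynomial of degree at most $n$ on $\mathbb S_K$. This determines the one-dimensional distributions, and uniqueness follows from [11, Theorem 4.4.2].

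We use the following localised form of the standard convergence theorem; see [11, Sections 4.6 and 4.8] and [18, Section IX.3].

**Theorem 12.** Let $\mathcal A$ be one of these generators. Let $X^N$ be adapted càdlàg processes in $\mathbb R\times\mathbb S_K$ with $X_0^N\to x_0$ in probability. Let $\sigma$ be the exit time of the first coordinate from $(-R,R)$. Suppose that for all $R$, $T$ and all smooth compactly supported $F$, the process
$$F(X^N_{t\wedge\sigma})-\int_0^{t\wedge\sigma}\mathcal AF(X_s^N)\,ds,\qquad t\le T,$$
is uniformly within $o_P(1)$ of a martingale whose jumps are bounded uniformly in $N$. Then $X^N$ converges in law, in the Skorokhod topology, to the solution of the martingale problem started from $x_0$.

The hypothesis is unaffected by uniform $o_P(1)$ changes of $X^N$. We may therefore apply it after shifting time by $t_0$ and projecting $\theta^N$ on the simplex.

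### B Proof of Lemma 4

Choose $\vartheta\in(2\mu'/b,1)$, $\sigma\in(0,(1-\vartheta)/4)$ and $\delta\in(0,(1-\vartheta)/6)$. For $s\le2$ and $t\le\tau$, (5) and (9) give
$$\int P_s(x,x')^2v_t(x')\,dx'\le C\min\big(s^{-1/2},\,s^{-1}e^{-bx}N\log N\big)\le Cs^{-(1+\vartheta)/2}(N\log N)^\vartheta e^{-\vartheta bx^+}.$$
The factorisation formula [8, Section 5.3] reads
$$\eta_j^k(t)=C_\sigma\int_j^t(t-s)^{\sigma-1}P_{t-s}U_s\,ds,\qquad U_s=\int_j^s(s-s')^{-\sigma}P_{s-s'}M^k(ds').$$
By the Burkholder–Davis–Gundy inequality, for every $n\ge2$,
$$\mathbb E|U_s(x)|^n\le C_nN^{-3\delta n}e^{-n\vartheta bx^+/2}.$$
Let $\varrho_n(x)=e^{-\mu'x}$ for $x\ge0$ and $\varrho_n(x)=(1+|x|)^{2/n}$ for $x\le0$. Then $\mathbb E\|U_s/\varrho_n\|_{L^n}^n\le C_nN^{-3\delta n}$.

Hölder's inequality gives $\|(P_s\psi)/\varrho_n\|_\infty\le Cs^{-1/(2n)}\|\psi/\varrho_n\|_{L^n}$. For $n>3/(2\sigma)$, it follows that
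$$\mathbb E\sup_{j\le t\le j+2}\big\|\eta_j^k(t)/\varrho_n\big\|_\infty^n\le C_nN^{-3\delta n}.$$
Take also $n>7/\delta$. Markov's inequality and a union bound over the $O(N)$ values of $j$ give $|\eta_j^k|\le N^{-2\delta}\varrho_n$ w.h.p. Finally, $\varrho_n\le N^\delta\varrho$ for large $N$. The proof for $e^{-(1+r_0)t}P_t$ is identical. ∎
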